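\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A (Existence)}
\newtheorem*{thmB}{Theorem B (Sharpness)}
\newtheorem*{thmC}{Theorem C (Existence without hyperbolicity)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Allen-Cahn Dirichlet problem at infinity\\ without an isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
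We construct minimal solutions of the Allen-Cahn equation with prescribed phases at infinity on every visual Gromov-hyperbolic graph of bounded degree whose boundary has no isolated points. This removes the isoperimetric hypothesis from a theorem of Mramor. If the boundary has more than one point, the absence of isolated points is also necessary for solvability throughout the quasi-isometry class. Bounded degree and visuality can be relaxed to a single subexponential condition, which is shown to be sharp. The potential may have many wells, the wells may be degenerate, and the solutions may be vector-valued.
\end{abstract}

\section{Introduction}

We begin with the statements, and then compare them with earlier work and describe where the ideas of the proof come from.

\subsection{Setting and results}\label{setting}

Let $\Gamma=(G,E)$ be an infinite, connected, locally finite graph with graph distance $d$ and base vertex $v$. Write $|g|=d(v,g)$ and $\B_n=\{g\in G: |g|\le n\}$. We use two sequences to measure the local geometry:
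\begin{itemize}
\item $S_n$ is the maximum of $2$ and the degrees of the vertices in $\B_n$;
\item $L_n$ is the largest distance from a vertex of $\B_n$ to the union of the geodesic rays issuing from $v$.
\end{itemize}
The graph has \emph{bounded degree} if $S_n$ is bounded, and it is \emph{visual} if $L_n$ is bounded. We call it \emph{tempered} if
\begin{equation}\label{T}
(1+L_n)\log S_n=o(n). \tag{T}
\end{equation}

Given a continuous potential $V:\R^m\to[0,\infty)$, the formal action of $x:G\to\R^m$ is
\begin{equation}\label{W}
W(x)=\frac12\sum_{gh\in E}|x_g-x_h|^2+\sum_{g\in G}V(x_g). \tag{W}
\end{equation}
We call $x$ a \emph{global minimiser} if $W(y)-W(x)\ge0$ whenever $y$ differs from $x$ at finitely many vertices; the difference is then a finite sum. If $V$ is $C^1$, global minimisers solve the Allen-Cahn equation
\begin{equation}\label{AC}
\sum_{h\sim g}(x_h-x_g)=\nabla V(x_g),\qquad g\in G. \tag{AC}
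\end{equation}

A zero $a$ of $V$ is a \emph{well} in either of the following cases:
\begin{itemize}
\item $m=1$, and $V$ does not vanish identically on any non-trivial interval with endpoint $a$;
\item $m\ge2$, $V$ is $C^1$ near $a$, and $(s-a)\cdot\nabla V(s)>0$ for all $s\ne a$ near $a$.
\end{itemize}
Non-degenerate zeros of a $C^2$ potential are wells. We assume given a compact convex set $K\subset\R^m$ such that the nearest-point projection onto $K$ does not increase $V$. For $m=1$, any interval between two zeros of $V$ will do. For $m\ge2$, one can take a ball outside which $V$ is radially non-decreasing. By a \emph{standard double well} we mean a $C^2$ function $V:\R\to[0,\infty)$ with non-degenerate zeros $c_0<c_1$ and $V>0$ on $(c_0,c_1)$, together with $K=[c_0,c_1]$.

Suppose that $\Gamma$ is Gromov hyperbolic, with boundary at infinity $\p\Gamma$. A \emph{boundary datum} is a family $(U_a)$ of pairwise disjoint open subsets of $\p\Gamma$, indexed by wells $a\in K$. The \emph{minimal Dirichlet problem at infinity} asks for a bounded global minimiser $x$ such that
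\begin{equation}\label{DP}
\lim_{g\to\xi}x_g=a\qquad\text{for every $a$ and every }\xi\in U_a .
\end{equation}

\begin{thmA}
Let $\Gamma$ be a tempered hyperbolic graph, for instance a visual one of bounded degree. For every boundary datum there is a global minimiser $x:G\to K$ that satisfies \eqref{DP} at every $\xi$ that is not isolated in $\p\Gamma$. In particular, if $\p\Gamma$ has no isolated points, the minimal Dirichlet problem at infinity is solvable for all data.
\end{thmA}

Both restrictions on the graph are needed.

\begin{thmB}
Let $V$ be any standard double well.
\begin{enumerate}
\item[(i)] Let $\Gamma$ be a visual hyperbolic graph of bounded degree. The minimal Dirichlet problem at infinity is solvable for all data on all bounded-degree graphs quasi-isometric to $\Gamma$ if and only if $\p\Gamma$ has no isolated points or is a single point.
\item[(ii)] For every $\tau>0$ there is a hyperbolic graph with $\p\Gamma=[0,1]$ and
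$$\limsup_{n\to\infty}\ n^{-1}(1+L_n)\log S_n\le\tau$$
on which no bounded global minimiser tends to $c_0$ at one boundary point and to $c_1$ at another. The graph can be chosen of bounded degree, and it can alternatively be chosen visual.
\end{enumerate}
\end{thmB}

Part (i) is a statement about quasi-isometry classes. We do not give a criterion for an individual graph with isolated boundary points; there the answer depends on the fine structure of the graph.

Theorem A is deduced from a more general statement. For $\varepsilon>0$, let $\p_\varepsilon\Gamma$ be the Floyd boundary obtained by giving each edge $gh$ the length $e^{-\varepsilon\min\{|g|,|h|\}}$ (section \ref{compact}). For $A\subset G$, let $\p^{\rm in}A$ be the set of vertices of $A$ with a neighbour outside $A$.

\begin{thmC}
Suppose that $\log S_n=o(n)$, and that for some $0\le\theta<\varepsilon$ and $C_0>0$
\begin{equation}\label{WI}
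\sum_{g\in A}e^{-\theta|g|}\le C_0\,\#\p^{\rm in}A\qquad\text{for all finite }A\subset G. \tag{WI}
\end{equation}
Then for every boundary datum on $\p_\varepsilon\Gamma$ there is a global minimiser $x:G\to K$ that satisfies \eqref{DP} at every $\xi$ that is not isolated in $\p_\varepsilon\Gamma$. If $\theta=0$, then \eqref{DP} holds at isolated points as well.
\end{thmC}

The case $\theta=0$ covers every non-amenable graph of bounded degree.

\subsection{Motivation}

\subsubsection{Minimisers with prescribed asymptotics}

On hyperbolic space, solutions of the Allen-Cahn equation with prescribed phases at infinity were constructed by Birindelli and Mazzeo \cite{BM}, Pisante and Ponsiglione \cite{PP}, and Mazzeo and S\'aez \cite{MS}. Mramor formulated the minimal Dirichlet problem at infinity on graphs. He solved it first on hyperbolic groups with a small coefficient in front of the Laplacian \cite{M2}, and then without that restriction in \cite{M1}.

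The theorem of \cite{M1} is the closest earlier result, and to our knowledge the strongest so far. It treats a standard double well and the data $U_{c_j}=\mathring D_j$, where $D_0,D_1$ are regular closed sets with disjoint interiors that cover $\p\Gamma$. The graph is assumed to be hyperbolic, visual and of bounded degree, and to satisfy
\begin{equation}\label{IP}
C\,\#\p^{\rm out}A\ge(\#A)^{4D/(4D+1)}\qquad\text{for all finite }A\subset G. \tag{IP}
\end{equation}
Here $\p^{\rm out}A$ is the set of vertices outside $A$ with a neighbour in $A$, and $D>0$ is an exponent bounding the growth of $\Gamma$. Recent work on Cartan-Hadamard manifolds \cite{CEM,OJ} addresses different questions, namely non-existence for other boundary value problems and solutions that are constant on horospheres.

\subsubsection{The role of the isoperimetric inequality}

In the setting of \cite{M1}, condition \eqref{IP} excludes isolated boundary points (lemma \ref{tube}), so Theorem A contains the theorem of \cite{M1}. It shows that this topological consequence is all that is needed from \eqref{IP}. For comparison, Mart\'inez-P\'erez and Rodr\'iguez \cite[Theorem 5.1]{MR} proved that a hyperbolic graph of bounded degree satisfies a linear isoperimetric inequality exactly when it is visual and its boundary is \emph{uniformly} perfect.

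For an example not covered by \cite{M1}, take the rooted binary tree and replace each edge between generations $n$ and $n+1$ by a path of length $2^n$. The result contains arbitrarily long paths with two boundary vertices, so it violates \eqref{IP} and every weakening of it with a profile tending to infinity. Its boundary is a Cantor set, so Theorem A applies.

\subsubsection{Harmonic functions and the method of proof}

The tree just described is recurrent, so all bounded harmonic functions on it are constant. The Allen-Cahn problem is therefore solvable on graphs where its counterpart for $V\equiv0$, studied in \cite{An,HLV}, is not. This also shows that some condition on the zeros of $V$ is necessary.

As in \cite{M1}, we take a limit of minimisers on balls. Two ideas are adapted from that paper. One is to compare a minimiser with a copy folded towards a well; the cut-off lemma of Alikakos and Fusco \cite{AF} is a related tool for systems. The other is that two distinct directions at infinity can be separated in exponentially many disjoint ways. We express the latter through a cut-off function, in the spirit of the Caccioppoli estimates used for harmonic functions in \cite{Ch,HLV}.

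The new point is that the weighted inequality \eqref{WI} suffices, and that it holds on every tempered hyperbolic graph. (For weighted isoperimetric inequalities of a related kind, see \cite{NS,Ko}.) It does not bound the size of the region occupied by a wrong phase. It does bound the cost of the transition to that phase, uniformly along the approximating sequence. Near a non-isolated boundary point there are arbitrarily many disjoint rays, and a transition of bounded cost cannot cross them all.

\subsection{Outline}

Section \ref{graphs} contains the geometry: the compactification, the proof of \eqref{WI}, and the cut-off functions. In section \ref{var} we introduce the approximating minimisers and the folding maps. Section \ref{asym} contains the main estimate and the proofs of Theorems A and C. Theorem B is proved in section \ref{sharp}.

\section{Hyperbolic graphs}\label{graphs}

For standard facts on hyperbolic spaces we refer to \cite[Chapter III.H]{BH}. We write $t_+=\max\{t,0\}$. A \emph{ray} is a one-sided infinite simple path.

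\subsection{The compactification}\label{compact}

Fix $\varepsilon>0$ and give the edge $gh$ the length $e^{-\varepsilon\min\{|g|,|h|\}}$. Every edge at $g$ then has length between $e^{-\varepsilon|g|}$ and $e^{\varepsilon}e^{-\varepsilon|g|}$. Let $d_\varepsilon$ be the resulting path metric on $G$, let $\overline G$ be its completion, and put $\p_\varepsilon\Gamma=\overline G\setminus G$. Every vertex lies within $d_\varepsilon$-distance $\sum_{i\ge n}e^{-\varepsilon i}$ of the finite set $\B_n$, so $\overline G$ is compact.

If $\Gamma$ is hyperbolic and $\varepsilon$ is small enough, $\overline G$ is the Gromov compactification $G\cup\p\Gamma$; see \cite[Chapter 4]{BHK} or \cite[section 2.1]{M1}. For hyperbolic graphs we always fix such an $\varepsilon$.

For $\xi\in\p_\varepsilon\Gamma$ and $r>0$ put
$$\OO_r(\xi)=\{g\in G: d_\varepsilon(g,\xi)<r\}.$$
Any given finite set is disjoint from $\OO_r(\xi)$ when $r$ is small.

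\begin{lemma}\label{paths}
Let $\xi\in\p_\varepsilon\Gamma$ and $r>0$.
\begin{enumerate}
\item[(a)] Any two vertices of $\OO_r(\xi)$ are joined by a simple path in $\OO_{2r}(\xi)$.
\item[(b)] If $\xi$ is not isolated in $\p_\varepsilon\Gamma$, then for every $k$ the set $\OO_r(\xi)$ contains $k$ pairwise disjoint rays.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two vertices are joined by a simple path of length less than $2r$. Each vertex of this path is at distance less than $r$ from one of the endpoints.

(b) Every $\zeta\in\p_\varepsilon\Gamma$ is the limit of a ray. Indeed, choose $g_i\to\zeta$ with $d_\varepsilon(g_i,g_{i+1})<2^{-i}$, and join consecutive terms by paths of length less than $2^{-i}$. The resulting walk converges to $\zeta$, so it visits each vertex finitely often, and erasing its loops gives a ray. Now take $k$ distinct boundary points at distance less than $r$ from $\xi$, and rays converging to them. Suitable tails of these rays are disjoint and lie in $\OO_r(\xi)$.
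\end{proof}

\subsection{Boundaries of sets and a weighted isoperimetric inequality}

\begin{proposition}\label{weighted}
A tempered hyperbolic graph satisfies \eqref{WI} for every $\theta>0$.
\end{proposition}

\begin{proof}
Let $\delta$ be an integer such that geodesic triangles are $\delta$-slim. Then two geodesics with the same endpoints stay within distance $2\delta$ of each other at equal times.

For each vertex $g$ choose a geodesic ray $\gamma$ from $v$ and a vertex $p$ on $\gamma$ with $d(g,p)\le L_{|g|}$. Let $P_g$ be the walk that follows a geodesic from $g$ to $p$ and then follows $\gamma$ to infinity.

Fix $h\in G$ and $n\ge0$. We estimate the number of vertices $g$ with $|g|=n$ and $h\in P_g$. Let $\sigma$ be a geodesic from $v$ to $h$, and put $q=\sigma(\min\{n,|h|\})$.
\begin{itemize}
\item If $h$ lies on the first part of $P_g$, then $d(g,h)\le L_n$ and $d(h,q)=(|h|-n)_+\le L_n$.
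\item If $h$ lies on $\gamma$ beyond $p$, then $|p|\le|h|$ and $d(p,\sigma(|p|))\le2\delta$. Moreover $d(\sigma(|p|),q)\le\big|n-|p|\big|\le L_n$.
\end{itemize}
In both cases $d(g,q)\le 2L_n+2\delta$. Since $L_n\le n$, the ball of this radius around $q$ lies in $\B_{3n+2\delta}$. It therefore has at most
$$N_n:=(S_{3n+2\delta})^{2L_n+2\delta+1}$$
vertices. As $L_n\le L_{3n+2\delta}$, condition \eqref{T} gives $\log N_n=o(n)$. Hence $C_0:=\sum_nN_ne^{-\theta n}$ is finite.

Now let $A$ be finite. For $g\in A$, the last vertex of $P_g$ in $A$ belongs to $\p^{\rm in}A$. Therefore
$$\sum_{g\in A}e^{-\theta|g|}\le\sum_{h\in\p^{\rm in}A}\ \sum_{g:\,h\in P_g}e^{-\theta|g|}\le C_0\,\#\p^{\rm in}A.\qedhere$$
\end{proof}

We shall apply \eqref{WI} to functions. If $f:G\to[0,\infty)$ has finite support, then $g\in\p^{\rm in}\{f>t\}$ exactly when $\min_{h\sim g}f_h\le t<f_g$. Integrating \eqref{WI} for the sets $\{f>t\}$ over $t>0$ gives
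\begin{equation}\label{hardy}
\sum_{g\in G}e^{-\theta|g|}f_g\le C_0\sum_{g\in G}\max_{h\sim g}(f_g-f_h)_+ .
\end{equation}

\subsection{Cut-off functions}

Fix $\xi\in\p_\varepsilon\Gamma$ and $r>0$. Put $\ell_g=r-d_\varepsilon(g,\xi)$ and
\begin{equation}\label{phi}
\varphi_g=\begin{cases}e^{-1/\ell_g}&\text{if }g\in\OO_r(\xi),\\0&\text{otherwise,}\end{cases}
\qquad\qquad \omega_g=\sum_{h\sim g}(\varphi_g-\varphi_h)_+ .
\end{equation}
The next lemma says that, up to a summable error, $\omega$ is an arbitrarily small multiple of $e^{-\theta|g|}\varphi$.

\begin{lemma}\label{cutoff}
Suppose that $\log S_n=o(n)$ and $0\le\theta<\varepsilon$. Then for every $\eta>0$
$$M(\eta):=\sum_{g\in G}\big(\omega_g-\eta\, e^{-\theta|g|}\varphi_g\big)_+<\infty .$$
\end{lemma}

\begin{proof}
Only vertices $g\in\OO_r(\xi)$ contribute, and we may assume that $n=|g|$ is large. Put $\kappa=(\varepsilon-\theta)/3$.

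Suppose that $\ell_g\ge e^{-\kappa n}$. For $h\sim g$ we have $\ell_h\ge\ell_g-e^{\varepsilon}e^{-\varepsilon n}\ge\ell_g/2$, and so
$$\frac1{\ell_h}-\frac1{\ell_g}\le 2e^{\varepsilon}e^{-(\varepsilon-2\kappa)n}=2e^{\varepsilon}e^{-\kappa n}e^{-\theta n}.$$
Since $1-e^{-t}\le t$, it follows that $\omega_g\le2e^{\varepsilon}S_ne^{-\kappa n}e^{-\theta n}\varphi_g$. For large $n$ this is at most $\eta e^{-\theta n}\varphi_g$, so $g$ contributes nothing.

If $\ell_g<e^{-\kappa n}$, then $\omega_g\le S_n\varphi_g\le S_n\exp(-e^{\kappa n})$. There are at most $S_n^n$ vertices with $|g|=n$, and $\sum_nS_n^{n+1}\exp(-e^{\kappa n})$ converges.
\end{proof}

\section{The variational problem}\label{var}

\subsection{Minimal solutions}

Let $(U_a)$ be a boundary datum on $\p_\varepsilon\Gamma$. Define $\tilde x:G\to K$ by
$$\tilde x_g=a\quad\text{if}\quad d_\varepsilon(g,U_a)<d_\varepsilon(g,\p_\varepsilon\Gamma\setminus U_a),$$
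where the distance to the empty set is $\infty$, and give $\tilde x$ a fixed value in $K$ at all other vertices. Since the sets $U_a$ are disjoint, this is unambiguous. Since they are open, for each $\xi\in U_a$ there is an $r>0$ such that
\begin{equation}\label{const}
\tilde x\equiv a\quad\text{on }\OO_r(\xi).
\end{equation}

\begin{proposition}\label{approx}
For every $N$ there is a function $x^N:G\to K$ that minimises the action among all functions $G\to\R^m$ equal to $\tilde x$ outside $\B_N$. A subsequence of $(x^N)$ converges pointwise to a global minimiser $\bar x:G\to K$.
\end{proposition}

\begin{proof}
Only finitely many terms of \eqref{W} depend on the values in $\B_N$, and their sum attains its minimum on the compact set $K^{\B_N}$. The projection onto $K$ is $1$-Lipschitz and does not increase $V$, so this is also the minimum over $(\R^m)^{\B_N}$. A diagonal argument gives a pointwise convergent subsequence. Minimality with respect to variations supported in a fixed finite set is an inequality between finite sums of continuous functions, so it passes to the limit.
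\end{proof}

\subsection{Folding towards a well}

If $T:\R^m\to\R^m$ is $1$-Lipschitz and $V\circ T\le V$, then composing with $T$ does not increase any term of the action. The savings at a vertex and at an edge are the non-negative continuous functions
$$\mu(s)=V(s)-V(Ts),\qquad \nu(s,s')=\tfrac12\big(|s-s'|^2-|Ts-Ts'|^2\big).$$

\begin{definition}
A \emph{folding} at $a\in K$ consists of such a map $T$ and a continuous function $F:K\to[0,\infty)$ with $F(a)=0$, such that for some $\Lambda>0$ and all $s,s'\in K$
\begin{align}
|s-Ts|&\le\Lambda F(s),\tag{F1}\label{F1}\\
F(s)-F(s')&\le\Lambda\big(\mu(s)+\nu(s,s')\big).\tag{F2}\label{F2}
\end{align}
\end{definition}

By \eqref{F1}, $Ta=a$. Consequently $|s-Ts|\le2\diam K$ on $K$.

\begin{lemma}\label{folding}
If $a\in K$ is a well and $b\in K\setminus\{a\}$, there is a folding at $a$ with $F(b)>0$.
\end{lemma}

\begin{proof}
For $\lambda>0$ and $0\le\rho\le\lambda/3$, consider the $1$-Lipschitz function
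$$\chi(t)=\min\{t,\rho,(4\lambda-t)_+\},\qquad t\in\R .$$
We shall choose $\lambda$, $\rho$, a constant $\kappa>0$, a map $T$ and a function $t=t(s)$ such that
\begin{equation}\label{near}
|s-Ts|=(t-\rho)_+\quad\text{and}\quad\mu(s)\ge\kappa(t-\rho)_+\qquad\text{whenever }t\le3\lambda .
\end{equation}

\medskip\noindent\emph{The case $m\ge2$.} Choose $\lambda<|b-a|/4$ so small that the radial derivative of $V$ is positive for $0<|s-a|\le4\lambda$. Take any $\rho\in(0,\lambda/3]$, put $t=|s-a|$, and define
\begin{equation}\label{radial}
T(a+tw)=a+\chi(t)w,\qquad t\ge0,\ |w|=1 .
\end{equation}
This map is $1$-Lipschitz, because $|tw-t'w'|^2=(t-t')^2+tt'|w-w'|^2$ and $0\le\chi(t)\le t$. It does not increase $V$, because $V$ is radially increasing for $t\le4\lambda$ and $Ts=a$ for $t\ge4\lambda$. Finally, \eqref{near} holds with $\kappa$ the minimum of the radial derivative on $\{\rho\le t\le3\lambda\}$.

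\medskip\noindent\emph{The case $m=1$.} By symmetry assume $b>a$. Choose $b'\in(a,b)$ with $V(b')>0$, let $p$ be the largest zero of $V$ in $[a,b']$, and put $4\lambda=b'-p$. For $\kappa>0$ let $\rho$ be a minimum point of $t\mapsto V(p+t)-\kappa t$ on $[0,3\lambda]$. Then $V(p+\rho)\le3\kappa\lambda$. Since $V>0$ on $(p,p+4\lambda]$, it follows that $\rho\to0$ as $\kappa\to0$. Fix $\kappa$ so small that $\rho\le\lambda/3$ and
$$\max_{[p,\,p+\rho]}V\le\min_{[p+3\lambda,\,p+4\lambda]}V .$$
Put $t=s-p$ and $Ts=p+\chi(t)$. The choice of $\rho$ gives \eqref{near}. The inequality $V(Ts)\le V(s)$ follows from \eqref{near} for $t\le3\lambda$, from the last display for $3\lambda\le t\le4\lambda$, and from $V(p)=0$ for $t\ge4\lambda$.

\medskip
In both cases put $F(s)=\min\{(t-\rho)_+,\lambda\}$. Then $F(a)=0$ and $F(b)=\lambda$. For $t\le\rho+\lambda$ we have $|s-Ts|=F(s)$, and for larger $t$ we have $F(s)=\lambda$. This proves \eqref{F1}.

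If $t\le3\lambda$, then $F(s)\le\mu(s)/\kappa$, which gives \eqref{F2}. If $t>3\lambda$, we need only consider $s'$ with $F(s')<\lambda$, that is, with $t'=t(s')<\rho+\lambda$. For $t'\ge0$ we have $|s-s'|\ge2\lambda-\rho$ and $|Ts-Ts'|\le2\rho$. For $t'<0$, which occurs only if $m=1$, we have $|s-s'|-|Ts-Ts'|=t-\chi(t)$. Either way $|s-s'|-|Ts-Ts'|\ge\lambda$, so $\nu(s,s')\ge\lambda^2/2$. This completes the proof of \eqref{F2}.
\end{proof}

\subsection{Savings inside a set and its boundary}

From now until the end of section \ref{asym}, fix a well $a$, a point $\xi\in U_a$, a radius $r$ as in \eqref{const}, and a folding $(T,F)$ at $a$. Write $\OO_r=\OO_r(\xi)$. For $x:G\to K$ and $A\subset G$, define the total saving in $A$ by
$$J_A(x)=\sum_{g\in A}\mu(x_g)+\sum_{gh\in E,\ g,h\in A}\nu(x_g,x_h).$$
Summing \eqref{F2} along a simple path in $A$ from $g$ to $h$ gives
\begin{equation}\label{along}
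F(x_g)-F(x_h)\le\Lambda J_A(x).
\end{equation}

\begin{lemma}\label{cacc}
Let $C_1=2\Lambda\diam K$. For every $N$ and every $A\subset\OO_r$,
$$J_A(x^N)\le C_1\sum_{g\in A}F(x^N_g)\,\#\{h\notin A:h\sim g\}.$$
\end{lemma}

\begin{proof}
Write $x=x^N$. On $A\setminus\B_N$ we have $x=a$, so both sides have finitely many non-zero terms. Let $y=T\circ x$ on $A$ and $y=x$ elsewhere. Then $y=x$ outside $\B_N$, and minimality gives
$$0\le W(y)-W(x)=-J_A(x)+\frac12\sum_{g\in A}\ \sum_{h\notin A,\ h\sim g}\big(|Tx_g-x_h|^2-|x_g-x_h|^2\big).$$
Half of each bracket is at most
$$\tfrac12|Tx_g-x_g|^2+|Tx_g-x_g|\,|x_g-x_h|\le2\diam K\cdot|Tx_g-x_g| ,$$
and \eqref{F1} finishes the proof.
\end{proof}

\section{Controlling the asymptotics}\label{asym}

Throughout this section $\Gamma$ satisfies the hypotheses of Theorem C.

\subsection{Main lemma}

\begin{lemma}[Main lemma]\label{main}
There is a constant $M$ such that for all $N$
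$$J_{\OO_{r/2}}(x^N)\le M\qquad\text{and}\qquad\sum_{g\in\OO_{r/2}}e^{-\theta|g|}F(x^N_g)\le M .$$
\end{lemma}

\begin{proof}
Write $x=x^N$ and $u=F\circ x$. Let $\varphi$ and $\omega$ be as in \eqref{phi}, and put $\varphi_{gh}=\min\{\varphi_g,\varphi_h\}$. Consider
\begin{gather*}
P=\sum_{g\in G}\varphi_g\,\mu(x_g)+\sum_{gh\in E}\varphi_{gh}\,\nu(x_g,x_h),\\
Q=\sum_{g\in G}\omega_gu_g,\qquad H=\sum_{g\in G}e^{-\theta|g|}\varphi_gu_g .
\end{gather*}
These are finite sums, because $x=a$ on $\OO_r\setminus\B_N$. We prove three inequalities between them.

\medskip\noindent\emph{Step 1.} Apply lemma \ref{cacc} to $A=\{\varphi>t\}$ and integrate over $t>0$. The left-hand side integrates to $P$. On the right, a pair $g\sim h$ is counted exactly when $\varphi_h\le t<\varphi_g$. Thus
$$P\le C_1Q .$$

\noindent\emph{Step 2.} The function $f=\varphi u$ has finite support. For $h\sim g$, using \eqref{F2},
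\begin{align*}
f_g-f_h&\le(\varphi_g-\varphi_h)_+\,u_g+\varphi_{gh}(u_g-u_h)\\
&\le\omega_gu_g+\Lambda\varphi_g\,\mu(x_g)+\Lambda\sum_{h'\sim g}\varphi_{gh'}\,\nu(x_g,x_{h'}).
\end{align*}
The last expression is non-negative and does not depend on $h$. Hence \eqref{hardy} and step 1 give
$$H\le C_0(Q+2\Lambda P)\le C_2Q,\qquad C_2:=C_0(1+2\Lambda C_1).$$

\noindent\emph{Step 3.} By lemma \ref{cutoff} with $\eta=1/(2C_2)$, and by step 2,
$$Q\le\eta H+M(\eta)\max_KF\le\tfrac12Q+M(\eta)\max_KF .$$

So $Q\le2M(\eta)\max_KF$, a bound that does not depend on $N$. By steps 1 and 2, $P$ and $H$ are also bounded independently of $N$. Since $\varphi\ge e^{-2/r}$ on $\OO_{r/2}$, the lemma follows.
\end{proof}

\subsection{Proof of the existence theorems}

\begin{proof}[Proof of Theorem C]
Let $\bar x$ be the global minimiser from proposition \ref{approx}. Let $\xi\in U_a$, and assume that $\xi$ is not isolated or that $\theta=0$. We claim that for every folding at $a$
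\begin{equation}\label{Fzero}
\lim_{g\to\xi}F(\bar x_g)=0 .
\end{equation}
This implies the theorem. Indeed, if $\bar x_g$ did not tend to $a$, it would tend to some $b\in K\setminus\{a\}$ along a sequence converging to $\xi$. The folding provided by lemma \ref{folding} would then violate \eqref{Fzero}.

By Fatou's lemma, both bounds of lemma \ref{main} hold for $\bar x$. If $\theta=0$, the second bound gives \eqref{Fzero} at once. So assume that $\xi$ is not isolated.

The series $J_{\OO_{r/2}}(\bar x)$ converges, and $\OO_s$ avoids any given finite set when $s$ is small. Hence $J_{\OO_{s}}(\bar x)\to0$ as $s\to0$. By lemma \ref{paths}(a) and \eqref{along}, the oscillation of $F\circ\bar x$ on $\OO_s$ is at most $\Lambda J_{\OO_{2s}}(\bar x)$. So $F(\bar x_g)$ has a limit $t\ge0$ as $g\to\xi$.

Suppose that $t>0$, and choose $s\le r/2$ such that $F\circ\bar x>t/2$ on $\OO_s$. Given $k$, lemma \ref{paths}(b) provides pairwise disjoint rays $A_1,\dots,A_k\subset\OO_s$. For some $N$ we have $F\circ x^N>t/2$ at the initial vertices of all these rays. On each ray $F\circ x^N$ eventually vanishes, because $x^N=a$ on $\OO_r\setminus\B_N$. By \eqref{along} and the main lemma,
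$$\frac{kt}2\le\Lambda\sum_{i=1}^kJ_{A_i}(x^N)\le\Lambda J_{\OO_{r/2}}(x^N)\le\Lambda M .$$
This is false for large $k$. Hence $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $\varepsilon$ such that $\p_\varepsilon\Gamma=\p\Gamma$. Condition \eqref{T} implies $\log S_n=o(n)$, and proposition \ref{weighted} gives \eqref{WI} with $\theta=\varepsilon/2$. Now apply Theorem C.
\end{proof}

\begin{remark}[Relatively hyperbolic groups]
Let $\Gamma$ be a Cayley graph of a finitely generated, non-amenable, relatively hyperbolic group. It satisfies \eqref{WI} with $\theta=0$. By Gerasimov's theorem \cite{Ge}, for some $\varepsilon>0$ the identity of $G$ extends to a continuous map from $\overline G$ onto the Bowditch compactification. Pull a datum on the Bowditch boundary back to $\p_\varepsilon\Gamma$ and apply Theorem C. Since $\overline G$ is compact, the resulting minimiser solves the minimal Dirichlet problem on the Bowditch boundary.
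\end{remark}

\begin{remark}[The asymptotic Plateau problem]
Restrict all functions to take values in $\{0,1\}$ and let $V=0$, so that $2W$ counts the edges between the two phases. For $a\in\{0,1\}$, the pair $T\equiv a$, $F(s)=|s-a|$ satisfies \eqref{F1} and \eqref{F2} on $\{0,1\}$, and the proof above applies unchanged. Thus, on a tempered hyperbolic graph without isolated boundary points, any two disjoint open sets $U_0,U_1\subset\p\Gamma$ are separated by an edge cut that is minimal under finite changes of the two phases. For hyperbolic groups this was proved in \cite{M2}.
\end{remark}

\section{Sharpness of the hypotheses}\label{sharp}

In this section $V$ is a standard double well.

\subsection{Isolated points}

\begin{lemma}\label{tube}
Let $\Gamma$ be a visual hyperbolic graph of bounded degree, and let $\xi$ be isolated in $\p\Gamma$. Then $\Gamma$ violates \eqref{IP}. Moreover, $\Gamma$ is quasi-isometric to a graph $\Gamma'$ of bounded degree containing a ray $p_0,p_1,\dots$ converging to $\xi$, such that
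\begin{itemize}
\item $p_i$ has degree two for $i\ge1$, and $p_0$ has a neighbour $w$ of degree one;
\item the set $G_1$ of vertices of $\Gamma'$ other than $p_1,p_2,\dots$ does not accumulate at $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r$ such that no other boundary point is within $d_\varepsilon$-distance $2r$ of $\xi$, and put $A=\OO_r(\xi)$. Only finitely many edges leave $A$, since otherwise they would accumulate at a boundary point at distance $r$ from $\xi$.

Let $\gamma$ be a geodesic ray from $v$ to $\xi$. Every $g\in A$ is at bounded distance from a geodesic ray from $v$, whose endpoint $\zeta$ satisfies $d_\varepsilon(g,\zeta)=O(e^{-\varepsilon|g|})$. For large $|g|$ this forces $\zeta=\xi$. Geodesic rays from $v$ to $\xi$ stay uniformly close to each other, so
\begin{equation}\label{close}
\sup_{g\in A}d\big(g,\gamma(|g|)\big)<\infty .
\end{equation}
In particular, the sets $A\cap\B_n$ become arbitrarily large while their outer boundaries have bounded size. So \eqref{IP} fails.

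Choose $R$ such that all edges leaving $A$ have both endpoints in $\B_R$, and $\gamma(n)\in A$ for $n\ge R$. Delete all vertices of $A\setminus\B_R$ that are not on $\gamma$. The remaining graph is connected, because a geodesic from $v$ to a vertex outside $A$ does not meet $A\setminus\B_R$. Map each deleted vertex $g$ to $\gamma(|g|)$ and fix all other vertices. The images of adjacent vertices are at distance at most $2R+1$ in the remaining graph, and by \eqref{close} the map moves points by a bounded amount. Hence it is a quasi-isometry.

Put $p_i=\gamma(R+2+i)$ and attach a new vertex $w$ to $p_0$. The resulting graph $\Gamma'$ has the stated properties; for the second one, note that $G_1\cap A$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Hyperbolicity, visuality and the homeomorphism type of the boundary are quasi-isometry invariants of locally finite graphs. So if $\p\Gamma$ has no isolated points, Theorem A applies to every graph in question. If $\p\Gamma$ is a single point, the constants solve the problem.

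Now let $\xi$ be isolated, with $\p\Gamma\ne\{\xi\}$. We work on the graph $\Gamma'$ of lemma \ref{tube}, with the datum $U_{c_0}=\{\xi\}$, $U_{c_1}=\p\Gamma\setminus\{\xi\}$. Suppose that $x$ is a solution. Then $x_{p_i}\to c_0$, and by compactness $x_g\to c_1$ as $|g|\to\infty$ in $G_1$.

Let $\sigma<\infty$ be the infimum of the action $W_\Z$ on the graph $\Z$, taken over all sequences $y$ that tend to $c_1$ at $-\infty$ and to $c_0$ at $+\infty$. We first show that the total action of $x$ satisfies
\begin{equation}\label{upper}
W(x)\le\sigma .
\end{equation}
Let $\eta>0$. By cutting off tails and translating, we find $y$ with $W_\Z(y)<\sigma+\eta$, with $y_i=c_1$ for $i\le1$, and with $y_i=c_0$ for all large $i$. Let $T_\rho$ be the map \eqref{radial} with $m=1$, $a=c_1$, a fixed small $\lambda$, and $0<\rho\le\lambda/3$. It is $1$-Lipschitz, and it does not increase $V$ because $c_1$ is non-degenerate. It is the identity near $c_1$, and $|T_\rho s-c_1|\le\rho$ for all $s$. Write $J^\rho$ for the corresponding saving.

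For large $n$, compare $x$ with the function equal to $T_\rho\circ x$ on $G_1$, to $y_i$ at $p_i$ for $1\le i\le n$, and to $x$ elsewhere. It differs from $x$ at finitely many vertices, so
$$J^\rho_{G_1}(x)+\sum_{i=1}^{n}\Big(\tfrac12|x_{p_i}-x_{p_{i-1}}|^2+V(x_{p_i})\Big)\le\sigma+\eta+\tfrac12\rho^2+\tfrac12|x_{p_{n+1}}-c_0|^2 .$$
Let $n\to\infty$ and then $\rho\to0$. Each term of $J^\rho_{G_1}(x)$ is non-negative and converges to the corresponding term of the action. Fatou's lemma gives $W(x)\le\sigma+\eta$, which proves \eqref{upper}.

Take a bi-infinite geodesic from another boundary point to $\xi$. It ends with $p_0,p_1,\dots$ and avoids $w$. Let $y$ be the restriction of $x$ to it, indexed so that $y_0=x_{p_0}$. Then $\sigma\le W_\Z(y)\le W(x)\le\sigma$. So the terms of $W(x)$ that involve $w$ vanish, which means that $x_w=y_0$ and $V(y_0)=0$.

Let $\hat y$ be the projection of $y$ onto $[c_0,c_1]$. It also attains $\sigma$, so it satisfies
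$$\hat y_{i+1}+\hat y_{i-1}-2\hat y_i=V'(\hat y_i),\qquad i\in\Z.$$
Since $V(y_0)=0$, we have $\hat y_0=c_j$ for some $j\in\{0,1\}$. But $V'(c_j)=0$ and $\hat y$ takes values in $[c_0,c_1]$, so $\hat y_i=c_j$ implies $\hat y_{i\pm1}=c_j$. Hence $\hat y$ is constant, which contradicts its limits.
\end{proof}

\subsection{Graphs that are not tempered}

The following graphs are augmented trees in the sense of Kaimanovich \cite{Ka}, modelled on the millefeuille spaces of \cite{CCMT}.

Fix an integer $k\ge2$, and let $\TT$ be a locally finite rooted tree with exactly one end. Denote by $|t|$ the depth of $t\in\TT$. The vertices of $\Gamma(\TT)$ are the pairs $(t,I)$, where $t\in\TT$ and $I\subset[0,1]$ is a closed dyadic interval of length $2^{-\lfloor|t|/k\rfloor}$. There are two kinds of edges:
\begin{itemize}
\item a \emph{vertical} edge joins $(t,I)$ to $(t',I')$ if $t'$ is a child of $t$ and $I'\subset I$;
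\item a \emph{horizontal} edge joins $(t,I)$ to $(t,I')$ if $I\cap I'$ is a single point.
\end{itemize}
The vertical edges form a spanning tree. We take its root as the base vertex, so that $|(t,I)|=|t|$.

\begin{lemma}\label{mille}
The graph $\Gamma(\TT)$ is hyperbolic with boundary $[0,1]$. A sequence $(t,I)$ converges to $z\in[0,1]$ exactly when $|t|\to\infty$ and the intervals $I$ converge to $z$.
\end{lemma}

\begin{proof}
Call two vertices \emph{near} if they are equal or joined by a horizontal edge. The parents of near vertices are near. Let $n(g,h)$ be the largest level at which the ancestors of $g$ and $h$ are near. Clearly $d(g,h)\le|g|+|h|-2n(g,h)+1$.

Conversely, take a geodesic from $g$ to $h$ with smallest level $\ell$ and with $H$ horizontal edges. Its length is at least $|g|+|h|-2\ell+H$. The ancestors of $g$ and $h$ at level $\ell$ are joined by a horizontal path of length at most $H$. Going $k$ levels towards the root reduces a horizontal distance $H$ to at most $\lceil H/2\rceil$, and there are no horizontal edges at levels below $k$. Hence $n(g,h)\ge\ell-k\lceil\log_2(H+1)\rceil$, and
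$$d(g,h)\ge|g|+|h|-2n(g,h)+H-2k\lceil\log_2(H+1)\rceil .$$
So $n(g,h)$ differs by a bounded amount from the Gromov product $\frac12(|g|+|h|-d(g,h))$.

The same halving property gives $n(g,h)\ge\min\{n(g,q),n(q,h)\}-k$ for all vertices $g,h,q$. Therefore $\Gamma(\TT)$ is hyperbolic.

Finally, $n((t,I),(t',I'))\to\infty$ exactly when $\diam(I\cup I')\to0$ and the depth of the last common ancestor of $t$ and $t'$ tends to infinity. Since $\TT$ is locally finite with one end, the second condition is equivalent to $|t|,|t'|\to\infty$. This identifies the boundary and its topology.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
Start with a ray $t_0,t_1,\dots$ rooted at $t_0$. For each $j\ge1$, attach the root of a finite tree $\TT_j$ with $4^j$ leaves as a child of $t_{kj}$. Call the resulting tree $\TT$, and let $\Gamma=\Gamma(\TT)$. All vertices $(t_n,I)$ lie on geodesic rays from the base vertex. We make one of two choices.
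\begin{itemize}
\item Each $\TT_j$ is the full binary tree of depth $2j$. Then $S_n\le7$ and $L_n\le2n/k+1$.
\item Each $\TT_j$ is a star rooted at its centre. Then $L_n\le2$ and $S_n\le2\cdot4^{n/k}+5$.
\end{itemize}
In both cases $\limsup n^{-1}(1+L_n)\log S_n\le5/k$, which is at most $\tau$ for large $k$.

Suppose that a bounded global minimiser $x$ tends to $c_0$ at $z_0$ and to $c_1$ at $z_1$. Let $Q_j$ be the finite set of vertices $(t,I)$ with $t\in\TT_j$. Exactly $2^j$ edges leave $Q_j$. Comparing $x$ with the function that equals $c_0$ on $Q_j$ and $x$ elsewhere, we see that the action of $x$ on the subgraph spanned by $Q_j$ is at most
$$2^{j-1}\sup_g|x_g-c_0|^2 .$$

Fix $c_0<\alpha<\beta<c_1$. For each leaf $t$ of $\TT_j$, take the horizontal path from a vertex $(t,I_0)$ with $z_0\in I_0$ to a vertex $(t,I_1)$ with $z_1\in I_1$. These are $4^j$ disjoint paths in $Q_j$. By lemma \ref{mille}, for large $j$ we have $x<\alpha$ at all their initial vertices and $x>\beta$ at all their final vertices. Along each path, $x$ either takes a value in $[\alpha,\beta]$ or jumps over this interval. So each path carries action at least
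$$c=\min\Big\{\min_{[\alpha,\beta]}V,\ \tfrac12(\beta-\alpha)^2\Big\}>0 .$$
Thus $c\,4^j\le2^{j-1}\sup_g|x_g-c_0|^2$ for all large $j$, which is impossible.
\end{proof}

\end{document}
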